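\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket,booktabs,algorithm,algorithmic}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\title{Quantum linear system solver with the optimal convergence rate based on rescheduled and damped adiabatic quantum computing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cost of the quantum linear system problem (QLSP) up to an additive term that does not depend on the accuracy. Let $\kappa$ be the condition number, $\epsilon$ the error in trace distance, and $\Lambda=\ln(1/\epsilon)/\ln\frac{\kappa+1}{\kappa-1}\le\frac{\kappa}{2}\ln(1/\epsilon)$. We show that $\Lambda+41\kappa+o(\kappa)$ expected queries to a block-encoding of the matrix suffice, and that $\Lambda-2$ are necessary. The best previous bound was $1.05\,\kappa\ln(1/\epsilon)+56\kappa+o(\kappa)$. For adiabatic quantum computing (AQC) without any measurement, we give a schedule with runtime $\Or(\kappa\log(1/\epsilon)\log\log(1/\epsilon))$, which improves the $\Or(\kappa\log^2(\kappa)\log^4(\log(\kappa)/\epsilon))$ bound of An and Lin. If one ancilla qubit is also damped and monitored, a pure $\epsilon$-approximation is obtained in expected runtime $\kappa\ln(1/\epsilon)+\Or(\kappa)$. For large $\kappa$, no schedule and no choice of angles in the quantum approximate optimization algorithm (QAOA) has a smaller leading term.
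\end{abstract}

\section{Introduction}
Many proposed applications of quantum computers reduce to the quantum linear system problem (QLSP). Given $A\in\mathbb{C}^{N\times N}$ with condition number $\kappa$ and a state $\ket{b}$, one must prepare $\ket{x}\propto A^{-1}\ket{b}$ to accuracy $\epsilon$. The algorithm of Harrow, Hassidim and Lloyd~\cite{HHL} costs $\wt{\Or}(\kappa^2/\epsilon)$. Variable time amplitude amplification~\cite{Amb} and linear combinations of unitaries~\cite{CKS} reduced this to $\Or(\kappa\,\mathrm{poly}\log(\kappa/\epsilon))$.

A simpler approach treats $\ket{x}$ as a null vector of a Hamiltonian and follows a path to it. The randomization method~\cite{SSO} does so in runtime $\Or(\kappa\log(\kappa)/\epsilon)$. An and Lin~\cite{AL} showed that adiabatic quantum computing (AQC) does better once it is rescheduled. Their AQC(p) method has runtime $\Or(\kappa/\epsilon)$, and their AQC(exp) method has runtime $\Or(\kappa\log^2(\kappa)\log^4(\log(\kappa)/\epsilon))$. These bounds carry over to the quantum approximate optimization algorithm (QAOA)~\cite{FGG}. The first schedule has since been extended to other gap profiles~\cite{GA}, and a nearly logarithmic dependence on the error is known for adiabatic problems that reduce to two levels~\cite{SL}. We know of no improvement of the two bounds of~\cite{AL} for solving QLSP by adiabatic evolution alone.

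Later solvers prepare a rough approximation and then apply an eigenstate filter~\cite{LT}. Costa et al.~\cite{Costa} reached $\Or(\kappa\log(1/\epsilon))$ queries in this way; see also~\cite{Jen,CR,LS}. This order is optimal~\cite{CABB,Mori}, and for $d$-sparse input the complexity is now known to be $\Theta(\kappa\sqrt d\log(1/\epsilon))$~\cite{BHK,Patel}. Attention has therefore turned to constant factors~\cite{CDAB}. The best guarantee we know of is due to Dalzell~\cite{Dal}: $56\kappa+1.05\,\kappa\ln(1/\epsilon)+o(\kappa)$ expected queries, or $(1+\Or(\epsilon))\kappa\ln(2\sqrt2/\epsilon)$ when $\|A^{-1}\ket b\|$ is known exactly. The known lower bounds do not identify the best coefficient of $\kappa\ln(1/\epsilon)$.

In this paper, we improve both the runtime and the query complexity (Table~\ref{tab}). 1) We propose a double exponential schedule, AQC(dexp). It removes every logarithm of $\kappa$ from the runtime of AQC(exp), and lowers $\log^4(1/\epsilon)$ to $\log(1/\epsilon)\log\log(1/\epsilon)$. 2) We show that damping one ancilla qubit at the end of the path gives expected runtime $\kappa\ln(1/\epsilon)+\Or(\kappa)$, and we prove a lower bound with the same leading term as $\kappa\to\infty$. 3) We turn the damped dynamics into a circuit that halves the leading term of Dalzell's bound and lowers its additive term. We prove that the new leading term is exact for every $\kappa>1$. The expected query complexity of QLSP is therefore
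\begin{equation}\label{eq:main}
\Lambda+\Or(\kappa),\qquad \Lambda:=\frac{\ln(1/\epsilon)}{\ln\frac{\kappa+1}{\kappa-1}}\le\frac{\kappa}{2}\ln\frac1\epsilon .
\end{equation}

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
cost & previous upper bound & new upper bound & new lower bound\\\midrule
runtime, unitary AQC & $\Or(\kappa\log^2\kappa\,\log^4\frac{\log\kappa}{\epsilon})$~\cite{AL} & $\Or(\kappa\log\frac1\epsilon\log\log\frac1\epsilon)$ & $(1-o(1))\kappa\ln\frac1\epsilon$\\
runtime, damped AQC & / & $\kappa\ln\frac1\epsilon+\Or(\kappa)$ & $(1-o(1))\kappa\ln\frac1\epsilon$\\
expected queries & $1.05\,\kappa\ln\frac1\epsilon+56\kappa$~\cite{Dal} & $\Lambda+41\kappa$ & $\Lambda-2$\\
\bottomrule
\end{tabular}
\caption{Costs of solving QLSP. The last row omits $o(\kappa)$ terms in the upper bounds. The $o(1)$ terms refer to $\kappa\to\infty$ and $\epsilon\to0$.}\label{tab}
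\end{table}

\section{Quantum Linear System Problem and the Adiabatic Path}\label{sec:setup}
Assume $\|A\|\le1$ and $\|A^{-1}\|\le\kappa$ for a known $\kappa>1$. The matrix need not be Hermitian. A state $\rho$ is an $\epsilon$-approximation, with $0<\epsilon<1$, if $\frac12\|\rho-\proj{x}\|_1\le\epsilon$. This implies $1-\braket{x|\rho|x}\le\epsilon$. For a pure state the trace distance is the square root of the infidelity, and equals the error measure of~\cite{AL}. We write $C$ for absolute constants and set
\[
\mu=\artanh(1/\kappa),\qquad\text{so that}\qquad \kappa-\kappa^{-1}\le\mu^{-1}\le\kappa,\quad \Lambda=\frac{\ln(1/\epsilon)}{2\mu}.
\]

We use the path of~\cite{SSO,AL} in the compact form of~\cite{Costa}. With $Q=I-\proj{0,b}$ and $0\le f\le1$, let
\[
A(f)=\begin{pmatrix}(1-f)I&fA\\ fA^\dagger&-(1-f)I\end{pmatrix},\qquad G(f)=QA(f),\qquad H(f)=\begin{pmatrix}0&G(f)^\dagger\\ G(f)&0\end{pmatrix}.
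\]
Then $H(f)=(1-f)H_0+fH_1$ with $\|H_0\|,\|H_1\|\le1$. The kernel of $G(f)$ is spanned by the unit vector $\ket{x(f)}\propto A(f)^{-1}\ket{0,b}$, which moves from $\ket{0,b}$ to $\ket{1,x}$. All other singular values of $G(f)$ are at least
\begin{equation}\label{eq:gap}
\Delta(f)=\sqrt{(1-f)^2+f^2/\kappa^2}\ \ge\ \max\{1-f,\,1/(2\kappa)\}
\end{equation}
(see Appendix~\ref{app:gap}). The null space of $H(f)$ is spanned by $\ket{0,x(f)}$ and $\ket{1,0,b}$. The latter vector does not depend on $f$ and is never populated, so we restrict $H(f)$ to its orthogonal complement. There the eigenvalue $0$ is simple, with gap at least $\Delta(f)$.

Given a schedule $f:[0,1]\to[0,1]$ and a runtime $T$, AQC is the evolution
\begin{equation}\label{eq:aqc}
\I\,\partial_s\ket{\psi_T(s)}=T\,H(f(s))\ket{\psi_T(s)},\qquad\ket{\psi_T(0)}=\ket{0,0,b}.
\end{equation}
Its target is $\ket{\wt x}=\ket{0,1,x}$.

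\section{AQC(dexp) method}
AQC(exp) stops exactly at both endpoints, so its schedule is not analytic there. Its error bound is accordingly a stretched exponential. An exact stop is not needed, however. It is enough for the schedule to be constant up to an error $\epsilon/\kappa$ near the endpoints, and an analytic function can reach this level at a double exponential rate. The same observation underlies the quadrature rules of Takahasi and Mori~\cite{TM}.

For an integer $L\ge1$, let $S=\arsinh L$ and
\begin{equation}\label{eq:sched}
u(\tau)=\arsinh(\sqrt\kappa\,\tau)+\sinh\tau,\qquad f(s)=\frac12+\frac{\tanh u\big(S(2s-1)\big)}{2\tanh u(S)} .
\end{equation}
This schedule is strictly increasing with $f(0)=0$ and $f(1)=1$. The first term of $u$ slows the evolution as the gap closes, at the same rate as AQC(p) with $p=3/2$. The second term brings it to rest. We call Eq.~\eqref{eq:aqc} with this schedule the AQC(dexp) scheme. Its error is bounded in Theorem~\ref{thm:dexp} (see Appendix~\ref{app:dexp} for the proof).

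\begin{thm}\label{thm:dexp}
There is an absolute constant $C_0$ such that, for $T=C_0\,\kappa(L+4)\arsinh L$, the AQC(dexp) scheme satisfies
\[
\big\|\proj{\psi_T(1)}-\proj{\wt x}\big\|\le CLe^{-L}.
\]
Hence for $\epsilon\le1/10$, an $\epsilon$-approximation is obtained in runtime $T=\Or(\kappa\log(1/\epsilon)\log\log(1/\epsilon))$.
\end{thm}

This bound contains the strictly linear $\kappa$ dependence of AQC(p), and improves on AQC(exp) in both parameters. Unlike AQC(exp), the schedule depends on $\kappa$ and $\epsilon$. The proof applies unchanged to the Hamiltonians of~\cite{AL}, whose gaps also satisfy Eq.~\eqref{eq:gap}. As in~\cite{AL}, a fine Trotter splitting transfers the runtime bound to QAOA.

\section{Damped AQC method}
The remaining factor $\log\log(1/\epsilon)$ disappears if the first qubit may be observed. The target has this qubit in state $\ket0$, whereas every excited component oscillates between $\ket0$ and $\ket1$ under $H_1$. Suppose that the level $\ket1$ decays at rate $2g(t)$ and that the decay is detected. As long as nothing is detected, the unnormalized state obeys
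\begin{equation}\label{eq:damp}
\I\,\partial_t\ket\psi=\big(H_1-\I g(t)\proj1\otimes I\big)\ket\psi,\qquad\text{where we choose}\quad g(t)=\frac2\kappa\tanh\frac t\kappa .
\end{equation}
Damping of this kind was used for Grover's search by Mizel~\cite{Miz}. Our rate is chosen to treat all singular values in $[1/\kappa,1]$ at once.

The damped AQC scheme first runs AQC(dexp) to fidelity $1/2$ and measures the first qubit. It then runs Eq.~\eqref{eq:damp} for time $\kappa\ln(2/\epsilon)$ and measures the first qubit again. It restarts as soon as a decay is detected or a measurement returns $1$.

\begin{thm}\label{thm:damp}
Each attempt of the damped AQC scheme succeeds with probability at least $1/2$, and its output is a pure $\epsilon$-approximation. The expected total runtime, including all failed attempts, is at most $\kappa\ln(1/\epsilon)+C\kappa$.
\end{thm}

The proof is given in Appendix~\ref{app:damp}. The restarts do not multiply the leading term, because a failing attempt is detected after an expected time $\Or(\kappa)$, whatever the value of $\epsilon$.

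\section{Gate-based implementation}\label{sec:gate}
We work in the model of~\cite{Dal}. We are given a unitary $U_b$ that prepares $\ket b$, and a block-encoding $U_A$ with $(\bra0\otimes I)U_A(\ket0\otimes I)=A$. A query is one use of $U_A$ or $U_A^\dagger$, possibly controlled. The cost is the expected number of queries, including failed attempts, and $\rho$ is the output averaged over the randomness of the algorithm.

Simulating the dynamics above would lose constant factors, so we use a discrete version. Let $V$ be a unitary, let $\Pi,\wt\Pi$ be orthogonal projectors, and regard $G=\wt\Pi V\Pi$ as a map on the range of $\Pi$. Suppose that $G$ has a one-dimensional kernel and that its other singular values are at least $\Delta$. A \emph{walk} of even length $\ell$ starts in the range of $\Pi$. At step $t=1,\dots,\ell$ it applies $V$ if $t$ is odd and $V^\dagger$ if $t$ is even. It then performs the measurement with operators
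\begin{equation}\label{eq:kraus}
\Pi_t-\gamma_t(I-\Pi_t)\quad\text{(continue)},\qquad \sqrt{1-\gamma_t^2}\,(I-\Pi_t)\quad\text{(abort)}.
\end{equation}
Here $\Pi_t=I-\wt\Pi$ for odd $t$, $\Pi_t=\Pi$ for even $t$, $\gamma_t\in[0,1]$, and $\gamma_\ell=0$. This measurement needs only a controlled rotation of one reusable qubit. We use two kinds of walk.

The \emph{Chebyshev walk} has $\Delta=1/\kappa$ and
\[
\gamma_t=\frac{\cosh((t-1)\mu)}{\cosh((t+1)\mu)}\qquad(t<\ell).
\]
It realizes the Chebyshev semi-iterative method~\cite{GV}, and applies the optimal filter of Lin and Tong~\cite{LT}. It needs no computed phase factors, and it rejects a wrong state after $\Or(\kappa)$ steps on average.

The \emph{dephasing walk} has $\gamma_t=1$ for $t<\ell$ and a random length, drawn from the distribution in Lemma~\ref{lem:deph}. It removes all coherence between the kernel and its complement, following Boixo, Knill and Somma~\cite{BKS}.

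To apply a walk to $G=Q_bA$, with $Q_b=I-\proj b$, take $V=U_A$, $\Pi=\proj0\otimes I$ and $\wt\Pi=\proj0\otimes Q_b$. Each step costs one query. For $G(f)$, replace $Q_b$ by $Q$, and let $V$ block-encode $A(f)$ as the linear combination of $\sigma_z\otimes I$ and $\ket0\!\bra1\otimes U_A+\ket1\!\bra0\otimes U_A^\dagger$ with weights $1-f$ and $f$. Each step then costs $\nu=2$ queries. If $A$ is Hermitian, the second unitary can be replaced by $\sigma_x\otimes U_A$, and $\nu=1$. In all cases an odd step also uses $U_b$ and $U_b^\dagger$ once each.

\begin{algorithm}[ht]
\caption{Damped walk for solving QLSP}\label{alg}
\begin{algorithmic}[1]
\STATE Prepare $\ket{0,b}$. Let $J=\lceil(2\kappa)^{2/3}\rceil$, $\delta_j=j(j+1)/2$ and $f_j=\kappa/(\kappa+\delta_j)$.
\STATE For $j=J,\dots,1$, run the dephasing walk for $G(f_j)$ with gap $\Delta(f_j)$. On abort, go to line 1.
\STATE Discard the extra qubit of $A(f)$. Run the Chebyshev walk for $Q_bA$, whose length $\ell$ is the least even integer $\ge\ln(12/\epsilon)/(2\mu)$. On abort, go to line 1.
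\STATE Run the dephasing walk for $Q_bA$ with gap $1/\kappa$. Ignore its outcome and output the system register.
\end{algorithmic}
\end{algorithm}

Our main result is Theorem~\ref{thm:upper} (see Appendix~\ref{app:upper} for the proof).

\begin{thm}\label{thm:upper}
Algorithm~\ref{alg} outputs an $\epsilon$-approximation, and its expected number of queries is at most
\[
\Lambda+41\kappa+31\kappa^{2/3}+25 .
\]
For Hermitian $A$ it is at most $\Lambda+25\kappa+16\kappa^{2/3}+15$.
\end{thm}

No estimate of $\|A^{-1}\ket b\|$ is needed. For large $\kappa$ the bound is below that of~\cite{Dal} at every accuracy. At $\epsilon=10^{-10}$ it is about $53\kappa$ (or $37\kappa$ for Hermitian $A$), compared with $80\kappa$. The factor of two in the leading term comes from line 4, which turns infidelity $\epsilon$ into trace distance $\epsilon$ rather than $\sqrt\epsilon$, at an additive cost of $\Or(\kappa)$. The quadratic suppression of errors by mixing is known from gate synthesis~\cite{Cam,Has}, and Martyn and Rall~\cite{MR} used it to halve the expected degree in quantum signal processing.

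\section{Lower bounds}
The next theorem allows arbitrary intermediate measurements and adaptive stopping. It also asks only for small infidelity, which is weaker than small trace distance. Both theorems of this section are proved in Appendix~\ref{app:lower}.

\begin{thm}\label{thm:lower}
For every $\kappa>1$ and $0<\epsilon<1$ there is a family of Hermitian instances of dimension $N=\mathrm{poly}(\kappa/\epsilon)$, with a fixed known $\ket b$, that has the following property. Any algorithm with $\braket{x|\rho|x}\ge1-\epsilon$ on the whole family makes at least $\Lambda-2$ expected queries on some member.
\end{thm}

Theorems~\ref{thm:upper} and~\ref{thm:lower} give Eq.~\eqref{eq:main}, for trace distance and for infidelity. Applied with $\epsilon^2$ in place of $\epsilon$, they also show that the complexity is $2\Lambda+\Or(\kappa)$ if the pure outputs of individual runs must have root mean square error $\epsilon$.

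As in~\cite{HHL,CABB}, the hard solution decays geometrically along a chain. Earlier proofs of the $\Omega(\kappa\log(1/\epsilon))$ bound encode a parity in the chain, which loses constant factors. We instead hide the position of each site, as in~\cite{GKNS,WZ}, and choose the block-encoding so that one query reveals only one new site.

\begin{thm}\label{thm:time}
For every $\kappa>1$ and $0<\epsilon<1$ there is an instance with the following property. Let $\ket{0,0,b}$ evolve for time $T$ under $\alpha(t)H_0+\beta(t)H_1-\I g(t)\proj1\otimes I$, with $\alpha,\beta$ real, $|\alpha|+|\beta|\le1$ and $g\ge0$. Projections of the first qubit onto $\ket0$ may be inserted at any time. If the final vector has squared norm at least $1/2$ and, once normalized, is within trace distance $\epsilon$ of $\ket{\wt x}$, then
\[
T\ge(1-C\kappa^{-2/3})\,\kappa\ln(1/\epsilon)-C\kappa .
\]
\end{thm}

This covers every AQC schedule, every attempt of damped AQC, and QAOA at any depth, even with angles tuned to the instance.

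\section{Discussion}
In the block-encoding model, each query reduces the error of the best QLSP solver by the factor $(\kappa-1)/(\kappa+1)$, apart from an overhead of $\Or(\kappa)$ queries. This is also the factor by which the classical Chebyshev iteration on the normal equations reduces the squared error per matrix-vector product. For large $\kappa$ and small $\epsilon$, damped AQC attains the optimal runtime to leading order, and unitary AQC is within a factor $\Or(\log\log(1/\epsilon))$ of it.

Several questions remain. We do not know whether the factor $\log\log(1/\epsilon)$ is necessary for a unitary schedule, and the constant $C_0$ from our proof is very large. The additive term in Eq.~\eqref{eq:main} is located only between $-2$ and $41\kappa+o(\kappa)$. Theorems~\ref{thm:damp} and~\ref{thm:upper} bound expected costs, and the sharp constant under a fixed budget is open. Our hard instances are indefinite, so positive definite systems may admit a better rate. Finally, we have compared proven bounds only. We report no numerical experiments, and existing solvers can perform far better than their guarantees~\cite{CDAB}.

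\begin{thebibliography}{99}\small
\bibitem{Amb} A. Ambainis. Variable time amplitude amplification and quantum algorithms for linear algebra problems. STACS 2012.
\bibitem{AL} D. An and L. Lin. Quantum linear system solver based on time-optimal adiabatic quantum computing and quantum approximate optimization algorithm. ACM Trans. Quantum Comput. 3(2), 5 (2022).
\bibitem{BBBV} C. Bennett, E. Bernstein, G. Brassard and U. Vazirani. Strengths and weaknesses of quantum computing. SIAM J. Comput. 26, 1510 (1997).
\bibitem{BKS} S. Boixo, E. Knill and R. Somma. Eigenpath traversal by phase randomization. Quantum Inf. Comput. 9, 833 (2009).
\bibitem{BHK} C. Bravo-Prieto, A. Harrow and R. Kothari. An optimal quantum linear systems algorithm. arXiv:2609.35660.
\bibitem{Cam} E. Campbell. Shorter gate sequences for quantum computing by mixing unitaries. Phys. Rev. A 95, 042306 (2017).
\bibitem{CKS} A. Childs, R. Kothari and R. Somma. Quantum algorithm for systems of linear equations with exponentially improved dependence on precision. SIAM J. Comput. 46, 1920 (2017).
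\bibitem{CT} J.-M. Combes and L. Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. Commun. Math. Phys. 34, 251 (1973).
\bibitem{CABB} P. Costa, D. An, R. Babbush and D. Berry. The discrete adiabatic quantum linear system solver has lower constant factors than the randomized adiabatic solver. arXiv:2312.07690.
\bibitem{Costa} P. Costa, D. An, Y. Sanders, Y. Su, R. Babbush and D. Berry. Optimal scaling quantum linear-systems solver via discrete adiabatic theorem. PRX Quantum 3, 040303 (2022).
\bibitem{CDAB} P. Costa, A. Dalzell, D. An and D. Berry. Constant factor analysis of optimal quantum linear solvers in practice. arXiv:2604.22185.
\bibitem{CR} J. Cunningham and J. Roland. Eigenpath traversal by Poisson-distributed phase randomisation. arXiv:2406.03972.
\bibitem{Dal} A. Dalzell. A shortcut to an optimal quantum linear system solver. arXiv:2406.12086.
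\bibitem{FGG} E. Farhi, J. Goldstone and S. Gutmann. A quantum approximate optimization algorithm. arXiv:1411.4028.
\bibitem{GKNS} A. Garg, R. Kothari, P. Netrapalli and S. Sherif. No quantum speedup over gradient descent for non-smooth convex optimization. ITCS 2021.
\bibitem{GV} G. Golub and R. Varga. Chebyshev semi-iterative methods, successive overrelaxation iterative methods, and second order Richardson iterative methods. Numer. Math. 3, 147 (1961).
\bibitem{GA} X. Guo and D. An. Improved gap dependence in adiabatic state preparation by adaptive schedule. arXiv:2512.10329.
\bibitem{HHL} A. Harrow, A. Hassidim and S. Lloyd. Quantum algorithm for linear systems of equations. Phys. Rev. Lett. 103, 150502 (2009).
\bibitem{Has} M. Hastings. Turning gate synthesis errors into incoherent errors. arXiv:1612.01011.
\bibitem{Jen} D. Jennings et al. Randomized adiabatic quantum linear solver algorithm with optimal complexity scaling and detailed running costs. arXiv:2305.11352.
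\bibitem{LT} L. Lin and Y. Tong. Optimal polynomial based quantum eigenstate filtering with application to solving quantum linear systems. Quantum 4, 361 (2020).
\bibitem{LS} G. H. Low and Y. Su. Quantum linear system algorithm with optimal queries to initial state preparation. Quantum 10, 2041 (2026).
\bibitem{MR} J. Martyn and P. Rall. Halving the cost of quantum algorithms with randomization. arXiv:2409.03744.
\bibitem{Miz} A. Mizel. Critically damped quantum search. Phys. Rev. Lett. 102, 150501 (2009).
\bibitem{Mori} H. Mori, Y. Kikuchi, M. Benedetti and M. Rosenkranz. Sparsity-dependent complexity lower bound of quantum linear system solvers. arXiv:2601.16697.
\bibitem{Nen} G. Nenciu. Linear adiabatic theory. Exponential estimates. Commun. Math. Phys. 152, 479 (1993).
\bibitem{Patel} D. Patel. Optimal joint lower bound for sparse quantum linear system solvers. arXiv:2609.22445.
\bibitem{SL} A. Schmidhuber and S. Lloyd. Adiabatic quantum phase estimation. arXiv:2605.22770.
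\bibitem{SSO} Y. Suba\c{s}\i, R. Somma and D. Orsucci. Quantum algorithms for systems of linear equations inspired by adiabatic quantum computing. Phys. Rev. Lett. 122, 060504 (2019).
\bibitem{TM} H. Takahasi and M. Mori. Double exponential formulas for numerical integration. Publ. RIMS 9, 721 (1974).
\bibitem{WZ} Q. Wang and Z. Zhang. Tight quantum depth lower bound for solving systems of linear equations. arXiv:2407.06012.
\end{thebibliography}

\appendix

\section{The gap and the overlaps along the path}\label{app:gap}
The matrix $A(f)^2$ is block diagonal, with blocks $(1-f)^2I+f^2AA^\dagger$ and $(1-f)^2I+f^2A^\dagger A$. Hence $G(f)G(f)^\dagger=QA(f)^2Q\succeq\Delta(f)^2Q$. Since $Q$ has corank one, the claims of Section~\ref{sec:setup} follow. The same argument shows that $Q_bA$ has kernel $\mathrm{span}\{\ket x\}$ and all other singular values in $[1/\kappa,1]$. Differentiating the normalized vector gives
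\begin{equation}\label{eq:lip}
\|\partial_f\ket{x(f)}\|\le\|A(f)^{-1}\partial_fA(f)\|\le2/\Delta(f)\le4\kappa .
\end{equation}

\begin{lem}\label{lem:overlap}
For $\delta\in[0,\infty]$ write $x_\delta=x(\kappa/(\kappa+\delta))$. For $0<\delta,\delta'<\infty$,
\[
|\braket{x_\delta|x_{\delta'}}|^2\ge\frac{4\delta\delta'}{(\delta+\delta')^2},\qquad
|\braket{x_\delta|x_0}|^2\ge\frac1{1+\delta^2},\qquad
|\braket{x_\infty|x_\delta}|^2\ge\frac{\delta^2}{\delta^2+\kappa^2}.
\]
\end{lem}
\begin{proof}
Let $B=\kappa A$, so that $I\preceq BB^\dagger\preceq\kappa^2I$. Put $y=(\delta^2+BB^\dagger)^{-1}b$. Then $x_\delta$ is proportional to $(\delta y,B^\dagger y)$, whose squared norm is $m(\delta)=\braket{b|(\delta^2+BB^\dagger)^{-1}|b}$. The identity
\[
\frac{\delta\delta'+\sigma^2}{(\delta^2+\sigma^2)(\delta'^2+\sigma^2)}=\frac1{\delta+\delta'}\Big(\frac{\delta}{\delta^2+\sigma^2}+\frac{\delta'}{\delta'^2+\sigma^2}\Big)
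\]
gives
\[
\braket{x_\delta|x_{\delta'}}=\frac{\delta m(\delta)+\delta'm(\delta')}{(\delta+\delta')\sqrt{m(\delta)m(\delta')}} .
\]
The first bound follows from the inequality of arithmetic and geometric means. For $\delta'=0$ the squared overlap is $m(\delta)/m(0)\ge1/(1+\delta^2)$. Finally $x_\infty=(b,0)$, so the last squared overlap is $\delta^2m(\delta)\ge\delta^2/(\delta^2+\kappa^2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dexp}}\label{app:dexp}
We use a truncated superadiabatic expansion, as in~\cite{Nen,AL}. The new point is to estimate it on disks whose radius is adapted to the local gap.

\begin{lem}\label{lem:adiabatic}
For real $\tau$, let $K(\tau)$ be a Hermitian matrix with a simple eigenvalue $0$ and eigenprojector $P(\tau)$. Suppose that its other eigenvalues have modulus at least $d(\tau)>0$. Suppose also that $K$ extends holomorphically to a neighborhood of the disk $|z-\tau|\le r(\tau)$, and that on this disk
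\[
\|K'(z)\|\le\frac{\beta(\tau)d(\tau)}{8r(\tau)},\qquad\beta(\tau)\le1 .
\]
Let $d,r$ be continuous, let $L\ge1$ be an integer, and assume $q:=3(L+4)/(\Omega rd)\le1/2$ on $[\tau_0,\tau_1]$. If $\I\psi'=\Omega K\psi$ and $\psi(\tau_0)$ is a unit null vector of $K(\tau_0)$, then
\[
\|\psi(\tau_1)\psi(\tau_1)^\dagger-P(\tau_1)\|\le\beta(\tau_0)+\beta(\tau_1)+\int_{\tau_0}^{\tau_1}\frac{q^L}{r}\,d\tau .
\]
\end{lem}
\begin{proof}
Fix $\tau$ and its disk. On the disk $\|K(z)-K(\tau)\|\le d/8$, so $\|(K(z)-\zeta)^{-1}\|\le8/(3d)$ for $|\zeta|=d/2$. The integrals over this circle,
\[
P(z)=-\frac1{2\pi\I}\oint(K(z)-\zeta)^{-1}d\zeta,\qquad R(z)=\frac1{2\pi\I}\oint(K(z)-\zeta)^{-1}\frac{d\zeta}\zeta ,
\]
extend the projector and the reduced resolvent holomorphically. They satisfy $\|R\|\le3/d$ and $\|P'\|\le4\beta/(9r)$. On the real axis, $KR=I-P$ and $PR=0$.

Let $v'=P'v$ with $v(\tau_0)=\psi(\tau_0)$. Since $PP'P=0$, on the real axis $v$ is a unit null vector with $v^\dagger v'=0$. On the disk, $\|v\|\le e^{4/9}<2$ and $\|v'\|\le\beta/r$. The row vector $v^*(z)=v(\bar z)^\dagger$ obeys the same bounds. Define
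\[
\Phi(\xi)=v'+\xi'+({v^*}'\xi)(v+\xi),\qquad\xi_0=0,\qquad\xi_{k+1}=\frac\I\Omega R\,\Phi(\xi_k).
\]
On the real axis these functions do not depend on the choice of disk. There $v^\dagger\xi_k=0$, and differentiating this identity shows $v^\dagger\Phi(\xi_k)=0$. Hence $\I\Omega K\xi_{k+1}=-\Phi(\xi_k)$, and $y=v+\xi_L$ satisfies
\begin{equation}\label{eq:res}
y'+\I\Omega Ky=-({v^*}'\xi_L)\,y+\big[\Phi(\xi_L)-\Phi(\xi_{L-1})\big].
\end{equation}

Let $D_k$ be the disk of radius $(1-k/L)r$ about $\tau$. Let $e_k=\sup_{D_k}\|\Phi(\xi_k)-\Phi(\xi_{k-1})\|$, with $\Phi(\xi_{-1}):=0$. We claim that $e_k\le q^k\beta/r$ for $0\le k\le L$. This holds for $k=0$. Suppose it holds up to some $k<L$. For $j\le k$ we have $\|\xi_{j+1}-\xi_j\|\le3e_j/(\Omega d)\le\beta q^{j+1}/5$ on $D_k$. Therefore $\|\xi_k\|,\|\xi_{k+1}\|\le\beta\le1$ on $D_k$. With $\eta=\xi_{k+1}-\xi_k$,
\[
\Phi(\xi_{k+1})-\Phi(\xi_k)=\eta'+({v^*}'\eta)(v+\xi_{k+1})+({v^*}'\xi_k)\eta .
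\]
Cauchy's estimate for $\eta'$ gives
\[
e_{k+1}\le\frac{L+3+1}{r}\sup_{D_k}\|\eta\|\le qe_k ,
\]
which proves the claim. The last step also shows $\|\xi_L(\tau)\|\le\beta$.

Let $Y=yy^\dagger/\|y\|^2$. Since $\|y\|\ge1$, we have $\|Y-P\|\le\|\xi_L\|\le\beta$. The multiple of $y$ in Eq.~\eqref{eq:res} does not contribute to $Y'+\I\Omega[K,Y]$, so $\|Y'+\I\Omega[K,Y]\|\le e_L\le q^L/r$. Conjugating by the propagator and integrating over $[\tau_0,\tau_1]$ completes the proof.
\end{proof}

\begin{lem}\label{lem:sched}
Let $F=(1+\tanh u)/2$, $w=\sqrt{\tau^2+1/\kappa}$ and $h=\min\{1,w\}$. For real $\tau$, the function $F$ extends holomorphically to $|z-\tau|\le h/10$, and
\[
|F'(z)|\le\frac{28\,e^{-\sinh|\tau|}}{\kappa h^3},\qquad\Delta(F(\tau))\ge\frac1{43\kappa h^2}.
\]
\end{lem}
\begin{proof}
Since $F(-z)=1-F(z)$, for the first bound we may take $\tau\ge0$. Put $y=\sinh\tau$. The branch points $\pm\I/\sqrt\kappa$ are at distance $w$ from $\tau$. So on the disk $|z^2+1/\kappa|^{-1/2}\le10/(9w)$, and $|\cosh z|\le e^{1/10}\cosh\tau\le\frac{10}9(1+y)$. Thus
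\[
|u'(z)|\le\frac{10(2+y)}{9h},\qquad|u(z)-u(\tau)|\le\frac{2+y}9 .
\]
If $y\le7$ then $|\mathrm{Im}\,u(z)|\le1$, and if $y>7$ then $\mathrm{Re}\,u(z)>6$. In both cases $|\cosh u(z)|\ge e^{\mathrm{Re}\,u(z)}/4$. Also $e^{u(\tau)}\ge\sqrt\kappa\,we^{y}$. Using $F'=u'/(2\cosh^2u)$ and $(2+y)e^{-7y/9}\le2$, we obtain
\[
|F'(z)|\le\frac{80}9\,\frac{(2+y)\,e^{(4-16y)/9}}{\kappa h^3}\le\frac{28e^{-y}}{\kappa h^3}.
\]
If $h=1$, the gap bound follows from Eq.~\eqref{eq:gap}. Otherwise $|\tau|<1$ and $h=w$. Then $e^{2u}\le4\kappa h^2e^{2\sinh1}\le42\kappa h^2$, and $\Delta\ge1-F=(1+e^{2u})^{-1}\ge1/(43\kappa h^2)$ because $\kappa h^2\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dexp}]
Apply Lemma~\ref{lem:adiabatic} to $K(\tau)=H(F(\tau))$ on $[-S,S]$. Since $\|K'\|\le2|F'|$, Lemma~\ref{lem:sched} shows that its hypotheses hold with
\[
d=\frac1{43\kappa h^2},\qquad r=c_1h,\qquad c_1=\frac1{20000},\qquad\beta=e^{-\sinh|\tau|}.
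\]
Take $\Omega=129e(L+4)\kappa/c_1$. Then $q=h/e$, and the runtime $T=2S\Omega$ has the stated form. Because $h\le1$ and $L\ge1$, the error for the schedule $F$ is at most $2e^{-L}+2Se^{-L}/c_1$.

It remains to pass from $F$ to $f$. For $\tau=S(2s-1)$,
\[
|f(s)-F(\tau)|\le1-F(S)\le e^{-2u(S)}\le\frac{e^{-2L}}{\kappa S^2}\le\frac{2e^{-2L}}\kappa .
\]
By Duhamel's formula the two propagators differ by at most $4Te^{-2L}/\kappa\le CLSe^{-2L}$. By Eq.~\eqref{eq:lip} the null vectors at each endpoint differ by at most $8e^{-2L}$. The total error is at most $CLe^{-L}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:damp}}\label{app:damp}
The adiabatic stage takes time $\Or(\kappa)$ by Theorem~\ref{thm:dexp}. After the first measurement, the surviving vector has weight $p\ge1/2$ on $\ket{\wt x}$, and Eq.~\eqref{eq:damp} leaves this component fixed. The rest has weight at most $1-p$. It is a combination of vectors $\ket{0,v}$, where $v$ is a right singular vector of $G(1)$ with singular value $\sigma\ge1/\kappa$.

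The planes spanned by $\ket{0,v}$ and $\ket{1,G(1)v}/\sigma$ are invariant and mutually orthogonal. In such a plane the two amplitudes obey $\I\dot a=\sigma\bar a$ and $\I\dot{\bar a}=\sigma a-\I g\bar a$, where $\bar a$ denotes the second amplitude. Thus $\ddot a+g\dot a+\sigma^2a=0$ with $a(0)=1$ and $\dot a(0)=0$. Substitution shows that
\[
a(t)=\frac{\cos\omega t}{\cosh(t/\kappa)},\qquad\omega^2=\sigma^2-\kappa^{-2}.
\]
The Cauchy--Schwarz inequality gives $|\dot a|^2\le\sigma^2\big(\sin^2\omega t+\tanh^2(t/\kappa)\cos^2\omega t\big)/\cosh^2(t/\kappa)$. So the survival probability in this plane is
\[
a^2+\frac{\dot a^2}{\sigma^2}\le\frac{1+\tanh^2(t/\kappa)}{\cosh^2(t/\kappa)}=1-\tanh^4(t/\kappa),
\]
and its integral over $t\ge0$ is at most $4\kappa/3$.

At time $t_*=\kappa\ln(2/\epsilon)$ we have $|a|\le\epsilon$. After the second measurement the error is therefore at most $\epsilon\sqrt{(1-p)/p}\le\epsilon$. One attempt has expected duration at most $C\kappa+pt_*+4\kappa/3$, and succeeds with probability at least $p$. Dividing the former by $p$ proves the theorem.\qed

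\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
We first analyze a general walk. Let $E_t=\Pi$ for even $t$ and $E_t=V^\dagger(I-\wt\Pi)V$ for odd $t$. Up to a factor $V$ at odd times, the unnormalized surviving state is
\[
\phi_t=\big((1+\gamma_t)E_t-\gamma_tI\big)\phi_{t-1}.
\]
Put $\alpha_t=E_t\phi_t=E_t\phi_{t-1}$, with $\alpha_0=\phi_0$. Since $E_{t+1}=E_{t-1}$,
\[
\alpha_1=E_1\alpha_0,\qquad\alpha_{t+1}=(1+\gamma_t)E_{t+1}\alpha_t-\gamma_t\alpha_{t-1}.
\]
The output of the walk is $\alpha_\ell$.

Let $\phi_0=v$ be a unit right singular vector of $G$ with singular value $\sigma$, and let $c=\sqrt{1-\sigma^2}$. We have $\Pi E_1\Pi=\Pi-G^\dagger G$. So for $c>0$, the vector $v'=E_1v/c$ is a unit vector with $\Pi v'=cv$. It follows that $\alpha_t=a_tv$ for even $t$ and $\alpha_t=a_tv'$ for odd $t$, where
\begin{equation}\label{eq:rec}
a_0=1,\qquad a_1=c,\qquad a_{t+1}=(1+\gamma_t)c\,a_t-\gamma_ta_{t-1}.
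\end{equation}
A kernel vector has $c=1$ and is left fixed. For $\sigma>0$, the vector $\phi_t$ lies in the plane of $v$ and $v'$, and its inner products with these two vectors are $a_t$ and $a_{t+1}$ in some order. Hence
\begin{equation}\label{eq:norm}
\|\phi_t\|^2=a_t^2+(ca_t-a_{t+1})^2/\sigma^2 .
\end{equation}
If $c=0$, then $\phi_t$ stays parallel to $v$, the odd $a_t$ vanish, and the same formulas hold. Orthogonal singular vectors give orthogonal planes, so survival probabilities add over a singular basis.

\begin{lem}\label{lem:cheb}
For the Chebyshev walk and $\sigma\ge1/\kappa$, we have $|a_t|\le1/\cosh(t\mu)$ and $\|\phi_t\|^2\le1-\tanh^4(t\mu)$. The expected number of steps taken from $v$ is at most $1+4\kappa/3$, for any $\ell$.
\end{lem}
\begin{proof}
Since $c\le1/\cosh\mu$, we may write $c=\cos\omega/\cosh\mu$. Then $\sigma^2=\sin^2\omega+\tanh^2\!\mu\,\cos^2\omega$. We have $1+\gamma_t=2\cosh\mu\cosh(t\mu)/\cosh((t+1)\mu)$, so Eq.~\eqref{eq:rec} is solved by $a_t=\cos(t\omega)/\cosh(t\mu)$. For $t<\ell$ the addition formulas give
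\[
ca_t-a_{t+1}=\frac{\sin\omega\,\sin(t\omega)+\tanh\mu\,\cos\omega\,\tanh(t\mu)\cos(t\omega)}{\cosh((t+1)\mu)} .
\]
By the Cauchy--Schwarz inequality and Eq.~\eqref{eq:norm}, $\|\phi_t\|^2\le(1+\tanh^2t\mu)/\cosh^2t\mu=1-\tanh^4t\mu$. For $t=\ell$ this bound follows from $\|\phi_\ell\|=|a_\ell|$. The expected number of steps is
\[
\sum_{t=0}^{\ell-1}\|\phi_t\|^2\le1+\int_0^\infty(1-\tanh^4t\mu)\,dt=1+\frac4{3\mu}\le1+\frac{4\kappa}3.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:deph}
Let $\theta=2\arcsin\Delta$, and let the dephasing walk have length $2|k|$, where $k\in\mathbb Z$ has probability
\[
p_k=\frac1{\pi\theta}\Big|\int_{-\theta/2}^{\theta/2}\cos(\pi\omega/\theta)\,e^{-\I k\omega}d\omega\Big|^2 .
\]
The expected length is at most $2.431/\Delta$. If $v_0$ is the unit kernel vector of $G$, then the part of a state $\rho$ that does not abort is, on average over $k$,
\[
\braket{v_0|\rho|v_0}\proj{v_0}+\rho_\perp,\qquad\rho_\perp\succeq0,\quad\rho_\perp v_0=0 .
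\]
\end{lem}
\begin{proof}
By Parseval's identity, $\chi(\omega)=\sum_kp_k\cos k\omega$ is the periodic autocorrelation of the function $\sqrt{2/\theta}\cos(\pi\omega/\theta)$ supported on $|\omega|\le\theta/2$. Since $\theta\le\pi$, this gives $\chi=0$ on $[\theta,\pi]$ and
\[
\chi(\theta y)=(1-y)\cos\pi y+\frac{\sin\pi y}\pi\qquad(0\le y\le1).
\]
In particular $\sum_kp_k=1$. With $\gamma_t=1$, Eq.~\eqref{eq:rec} gives $a_{2|k|}=\cos(2k\arcsin\sigma)$. Its mean is $\chi(2\arcsin\sigma)$, which vanishes for $\sigma\ge\Delta$. So the terms of $\rho$ between $v_0$ and its complement average to zero, which proves the second claim.

For the length we use Fej\'er's formula $|k|=\frac1\pi\int_0^\pi\frac{1-\cos k\omega}{1-\cos\omega}d\omega$, integrate by parts, and use $\cot(\omega/2)\le2/\omega$:
\[
\E|k|=-\frac1\pi\int_0^\theta\chi'(\omega)\cot\frac\omega2\,d\omega\le\frac2\theta\int_0^1\frac{(1-y)\sin\pi y}y\,dy=\frac2\theta\Big(\mathrm{Si}(\pi)-\frac2\pi\Big)\le\frac{2.431}\theta .
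\]
Here $\mathrm{Si}(\pi)=1.85193\ldots$ is the sine integral. Finally, $\theta\ge2\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $p$ be the weight on $\ket x$ of the unnormalized state that enters the Chebyshev walk in one attempt. By Lemma~\ref{lem:deph}, $p$ is at least the product of the squared overlaps of consecutive vectors in $x_\infty,x_{\delta_J},\dots,x_{\delta_1},x_0$. We have $\delta_J^2\ge J^4/4\ge J\kappa^2$, $\delta_j+\delta_{j+1}=(j+1)^2$ and $\delta_1=1$. So Lemma~\ref{lem:overlap} gives
\[
p\ge\frac J{J+1}\cdot\prod_{j=1}^{J-1}\frac{j(j+2)}{(j+1)^2}\cdot\frac12=\frac14 .
\]

The Chebyshev walk preserves this weight. By Lemma~\ref{lem:cheb} it leaves weight at most $(1-p)/\cosh^2(\ell\mu)$ orthogonal to $\ket x$. Conditioned on reaching line 4, the infidelity is therefore at most $3/\cosh^2(\ell\mu)\le12e^{-2\ell\mu}\le\epsilon$. In line 4 the abort branch lies in the kernel of $\Pi$. By Lemma~\ref{lem:deph}, the joint state of the block-encoding ancillas and the system then becomes a mixture of $\ket0\ket x$, with weight at least $1-\epsilon$, and a state orthogonal to it. Its trace distance from $\ket0\ket x$ is at most $\epsilon$. Discarding the ancillas cannot increase this distance.

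We now count queries. We have $1/\Delta(f_j)=(\kappa+\delta_j)/\sqrt{1+\delta_j^2}\le\kappa/\sqrt{1+\delta_j^2}+1$, and
\[
\sum_{j\ge1}\frac1{\sqrt{1+\delta_j^2}}\le\frac1{\sqrt2}+\frac1{\sqrt{10}}+\frac1{\sqrt{37}}+\sum_{j\ge4}\frac2{j(j+1)}<1.688 .
\]
In one attempt, line 2 therefore costs at most $W=2.431\,\nu(1.688\kappa+J)$ queries on average. Line 3 costs at most $p\ell+(1-p)(1+4\kappa/3)$. Attempts are independent, each reaches line 4 with probability at least $p$, and line 4 runs once. The expected total is at most
\[
\frac{W+p\ell+(1-p)(1+4\kappa/3)}p+2.431\kappa\le4W+\ell+3+6.431\kappa .
\]
With $\ell\le\Lambda+1.243\kappa+2$ and $J\le1.588\kappa^{2/3}+1$, this is at most
\[
\Lambda+(16.42\nu+7.68)\kappa+\nu(15.45\kappa^{2/3}+9.73)+5 .
\]
Setting $\nu=2$ and $\nu=1$ gives the two bounds.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower} and Theorem~\ref{thm:time}}\label{app:lower}
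Both proofs use the same instances. Let $m$ be odd. The system has the basis $\ket{j,z}$ with $0\le j\le m$ and $1\le z\le D$. Given labels $z_1,\dots,z_m$, let $v_0=\ket{0,1}$ and $v_j=\ket{j,z_j}$. Let $M_0$ swap $v_j$ with $v_{j+1}$ for all even $j<m$, and let $M_1$ do so for all odd $j<m$. Both fix all other basis vectors. Put
\[
a_\pm=\frac{1\pm1/\kappa}2,\qquad A=a_+M_0-a_-M_1,\qquad\ket b=v_0,\qquad\lambda=\frac{a_-}{a_+}=e^{-2\mu}.
\]
Then $A$ is Hermitian, and its singular values lie in $[a_+-a_-,a_++a_-]=[1/\kappa,1]$. Let $R$ be a one-qubit rotation with $R\ket0=\sqrt{a_+}\ket0+\sqrt{a_-}\ket1$. We block-encode $A$ by the Hermitian unitary
\[
U=(R^\dagger\otimes I)\big(\proj0\otimes M_0-\proj1\otimes M_1\big)(R\otimes I).
\]

The solution is $A^{-1}v_0=a_+^{-1}\sum_{k\ge0}\lambda^k(M_0M_1)^kv_1$. The permutation $M_0M_1$ acts as the cycle
\[
v_1\to v_3\to\dots\to v_m\to v_{m-1}\to v_{m-3}\to\dots\to v_0\to v_1 .
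\]
Hence $\ket x$ has weight $\lambda^{2k}(1-\lambda^2)/(1-\lambda^{2m+2})$ on the $k$-th vector of this cycle, $0\le k\le m$. Let $w_t$ be its total weight on $v_{t+1},\dots,v_m$. Counting only odd sites gives
\begin{equation}\label{eq:tail}
w_t\ge\lambda^{2\lceil t/2\rceil}-\lambda^{m+1}\ge\lambda^{t+1}-\lambda^{m+1}\qquad(0\le t\le m).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose the labels independently and uniformly. For $t\ge1$ let $\Gamma_t$ be the projector onto $\mathrm{span}\{v_t,\dots,v_m\}$. If a unit vector $\phi$, possibly including a workspace, is independent of $z_t,\dots,z_m$, then
\begin{equation}\label{eq:guess}
\E\|\Gamma_t\phi\|^2\le1/D .
\end{equation}

Let $K$ be the random number of queries. By deferring measurements, we may write the algorithm, cut off after $m$ queries, as a unitary circuit with $m$ query slots. Each slot is controlled on the algorithm not having halted, and a register records $K$ if $K\le m$. Call the final state $\Psi$.

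We use a hybrid argument~\cite{BBBV}. Define $U_t$ like $U$, but keep only the swaps of $v_j$ and $v_{j+1}$ with $j<t$. Then $U_t$ depends only on $z_1,\dots,z_t$, and $(U-U_t)(I-\Gamma_t)=0$. Let $\Psi'$ be the final state when slot $t$ uses $U_t$. In this modified circuit the state before slot $t$ depends only on $z_1,\dots,z_{t-1}$. Telescoping and Eq.~\eqref{eq:guess} give
\[
\E\|\Psi-\Psi'\|\le2m/\sqrt D .
\]

Consider the two observables
\[
O_1=\sum_{t=0}^m\mathbf 1[K=t]\otimes(I-\proj x),\qquad O_2=\sum_{t=0}^mw_t\,\mathbf 1[K=t].
\]
Both lie between $0$ and $I$, so their means in $\Psi$ and $\Psi'$ differ by at most $\|\Psi-\Psi'\|$. The branch of $\Psi'$ with $K=t$ depends only on $z_1,\dots,z_t$. For a unit vector $\phi$ that depends only on these labels, $|\braket{x|\phi}|\le\sqrt{1-w_t}+\|\Gamma_{t+1}\phi\|$. By Eq.~\eqref{eq:guess}, averaging over the later labels gives $\E|\braket{x|\phi}|^2\le1-w_t+3/\sqrt D$. Thus $\E\braket{O_1}_{\Psi'}\ge\E\braket{O_2}_{\Psi'}-3/\sqrt D$, and
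\[
\epsilon\ge\E\braket{O_1}_\Psi\ge\E\braket{O_2}_\Psi-\frac{4m+3}{\sqrt D}\ge\E\lambda^{K+1}-\lambda^{m+1}-\frac{4m+3}{\sqrt D}.
\]
The last step uses Eq.~\eqref{eq:tail} when $K\le m$, and $\lambda^{K+1}-\lambda^{m+1}<0$ when $K>m$.

Choose $m+1$ and $D$ to be powers of two such that each of the last two terms is at most $\epsilon/\kappa$ in magnitude. This is possible with $N=(m+1)D=\mathrm{poly}(\kappa/\epsilon)$. By Jensen's inequality,
\[
\lambda^{\E K+1}\le\epsilon(1+2/\kappa)\le\epsilon/\lambda .
\]
Therefore $\E K\ge\Lambda-2$ on average over the labels, and hence for some choice of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Take $D=1$, and take $m$ so large that $\lambda^{m+1}\le5\epsilon^2$. We use an exponential weight, following Combes and Thomas~\cite{CT}. The position operator $X=\sum_jj\proj{v_j}$ commutes with $Q$, with $H_0$, and with all operators on the ancilla qubits. The Hamiltonian $H_1$ changes $X$ by at most one, and $\|[X,H_1]\|\le\|[X,A]\|\le a_++a_-=1$. For $\theta>0$, the anti-Hermitian part of $e^{\theta X}H_1e^{-\theta X}$ is therefore $\sinh\theta\,[X,H_1]$, which has norm at most $\sinh\theta$. The damping and the projections cannot increase $\|e^{\theta X}\psi\|$. Since $X\psi(0)=0$, we get $\|e^{\theta X}\psi(T)\|\le e^{T\sinh\theta}$.

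Let $n=\lfloor\ln(1/(3\epsilon))/\mu\rfloor$, and suppose first that $n\ge1$. Then $\lambda^n\ge9\epsilon^2$, so $n\le m$ and Eq.~\eqref{eq:tail} gives $\|\Gamma_n\ket{\wt x}\|\ge2\epsilon$. The normalized output $\hat\psi$ satisfies $\|\wt x-\braket{\hat\psi|\wt x}\hat\psi\|\le\epsilon$. Hence
\[
\epsilon\le\|\Gamma_n\hat\psi\|\le\sqrt2\,e^{T\sinh\theta-\theta n},\qquad\text{that is,}\qquad T\ge\frac\theta{\sinh\theta}\Big(n-\frac{\ln(\sqrt2/\epsilon)}\theta\Big).
\]
The last inequality is trivial if $n\le0$. Taking $\theta=\kappa^{-1/3}$, and using $\theta/\sinh\theta\ge1-\theta^2/6$ and $\kappa-\kappa^{-1}\le\mu^{-1}\le\kappa$, completes the proof.
\end{proof}

\end{document}
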